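\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\bm{\mathbf m}
\newcommand\bs{\mathbf s}
\newcommand\be{\mathbf e}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ri{\mathrm i}
\newcommand\re{\mathrm e}
\newcommand\Osc{\mathrm{Osc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rem}{rem}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
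\newtheorem{Remark}[Theorem]{Remark}

\title{Orders of Vanishing and the Spectra of Compact Quotients\\ of the Oscillator Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Kath decomposed $L^2(L\backslash\Osc_1)$ into irreducible representations for all lattices $L$ in the four-dimensional oscillator group $\Osc_1$. We give a short proof of their theorem. The multiplicities of the generic representations are obtained by reducing modulo $2$, $3$, $4$ or $6$ the orders to which theta functions can vanish at one point. The argument needs neither a classification of lattices nor Gauss sums.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

If a discrete subgroup $L$ of a Lie group $G$ has compact quotient, then $L^2(L\backslash G)$ splits under right translations into a Hilbert sum of irreducible representations, each occurring finitely often~\cite[Chapter~1]{GGP}. The list of their multiplicities is the \emph{spectrum} of $L\backslash G$. We are concerned with the oscillator group $\Osc_1=H\rtimes\RR$, in which the real line acts on the three-dimensional Heisenberg group $H$ by rotations. Brezin~\cite{Br} studied some special lattices in this group. The complete answer is due to Fischer and Kath~\cite[Theorem~9.1]{FK}, and Kath and Kraus~\cite{KK} built on their work to treat the cubic Dirac operator.

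The proof in~\cite{FK} starts with a classification of lattices up to conjugation. For each lattice in the resulting list, the spectrum of a finite cover is computed with Hermite functions, and the action of the deck group on ground states is written as a matrix. For rotations of order $3$, $4$ and $6$, the entries come from Gaussian integrals, and the eigenvalues are recovered from traces by the reciprocity law for quadratic Gauss sums. The same law is used for closely related counts on toroidal orbifolds by Sakamoto, Takeuchi and Tatsuta~\cite{STT}, who also express their result through winding numbers at the fixed points, and on Heisenberg Bieberbach manifolds by Suzuki and Takeuchi~\cite{ST}.

Here we use a basis in which the eigenvalues can be read off. Ground states are theta functions, say of degree $N$. Their orders of vanishing at the origin are $0,1,\dots,N-2$ and one of the two numbers $N-1$, $N$. A rotation $\xi\mapsto\zeta\xi$ multiplies a leading term $\xi^k$ by $\zeta^k$. So each multiplicity is the number of these orders in one residue class modulo the order of $\zeta$. This works for all rotations at once and requires no list of lattices.

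The ingredients are known, and the contribution of this note is their application to $\Osc_1$. Counting ground states is an instance of the duality between multiplicities and automorphic forms~\cite{GGP}. For the Heisenberg group, the connection with theta functions is explained by Cartier~\cite{Ca}, and Auslander and Tolimieri~\cite{AT} relate it to the finite Fourier transform. Reading eigenvalues from orders of vanishing at a fixed point is a device that Lewittes~\cite{Le} used for differentials on Riemann surfaces. For line bundles on curves of genus one, the resulting list of eigenvalues is found in Grivaux~\cite[Corollary~3.9]{Gr}. We prove what we need of all this. Besides the discrete decomposition, we take for granted only the unitary dual of $\Osc_1$, general facts on lattices in solvable groups, and the basic properties of the functions $\theta$ of Jacobi and $\wp$ of Weierstrass.

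Section~\ref{S2} fixes conventions. In Section~\ref{S3}, we recall the hypotheses of the theorem and translate them into the data used in our argument. The spectrum is computed in Sections~\ref{S4} and~\ref{S5}. In Section~\ref{S6}, we state the theorem of Fischer and Kath in full and deduce it. Our statement corrects one misprint, a missing absolute value, see Remark~\ref{Rsign}.

\medskip
\noindent\textbf{Notation}\\[.5ex]
$\be(x):=\re^{2\pi\ri x}$;\\[.5ex]
$\omega(\xi,\eta):=\Im(\bar\xi\eta)$ for $\xi,\eta\in\CC$; a bar always means complex conjugation;\\[.5ex]
$\rem_q(n)$ \quad the representative of $n$ modulo $q$ in $\{0,\dots,q-1\}$.

\section{The oscillator group and its irreducible unitary representations}\label{S2}

The group $\Osc_1$ is $\CC\times\RR\times\RR$ with the product
\[
(\xi,z,t)(\xi',z',t')=\big(\xi+\re^{\ri t}\xi',\ z+z'+\tfrac12\omega(\xi,\re^{\ri t}\xi'),\ t+t'\big),
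\]
and $H$ is the subgroup $t=0$. Conjugation by $(p,0,0)$ is the map
\begin{equation}\label{conj}
F_p(\xi,z,t)=\big(\xi',\ z-\tfrac12\omega(\xi',p+\re^{\ri t}p)-\tfrac12\omega(\re^{\ri t}p,p),\ t\big),\qquad \xi'=\xi+(1-\re^{\ri t})p.
\end{equation}
In particular, $F_p(\xi,z,0)=(\xi,z+\omega(p,\xi),0)$. Conjugate lattices have the same spectrum.

Let $X,Y,Z,T$ be the basis of the Lie algebra given by the coordinates $\operatorname{Re}\xi,\Im\xi,z,t$. Up to equivalence, the irreducible unitary representations are the following, see~\cite[Section~4.3]{Ki}. We use the names from~\cite{FK}. The bases below are orthonormal and consist of smooth vectors.
\begin{itemize}
\item[(i)] The characters $\cC_d\colon(\xi,z,t)\mapsto\be(dt)$ for $d\in\RR$.
\item[(ii)] $\cS_a^\tau$ for $a>0$ and $\tau\in\RR/\ZZ$, with a basis $\phi_n$, $n\in\ZZ$, such that
\[
Z\phi_n=0,\qquad T\phi_n=\ri(n+\tau)\phi_n,\qquad (X\pm\ri Y)\phi_n=2\pi\ri a\,\phi_{n\mp1}.
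\]
\item[(iii)] $\cF_{c,d}$ for $c>0$ and $d\in\RR$, with a basis $\psi_n$, $n\ge0$, such that
\begin{gather*}
Z\psi_n=2\pi\ri c\,\psi_n,\qquad T\psi_n=\ri(2\pi d-n)\psi_n,\\
(X+\ri Y)\psi_n=2\sqrt{\pi c(n+1)}\,\psi_{n+1},\qquad (X-\ri Y)\psi_n=-2\sqrt{\pi cn}\,\psi_{n-1},
\end{gather*}
and its complex conjugate $\cF_{-c,-d}$.
\end{itemize}

\section{Lattices in $\Osc_1$}\label{S3}

\subsection{Types and unshifted lattices}\label{S31}

Let $L\subset\Osc_1$ be a lattice. Then $L\cap H$ is a lattice in $H$, its image $\Lambda$ in $\CC$ is a lattice, and the $t$-coordinates of $L$ form an infinite cyclic group $\lambda\ZZ$, see~\cite[Chapters~I--III]{Ra}. The rotation $\zeta:=\re^{\ri\lambda}$ preserves $\Lambda$, so its order $q=:\ord(\lambda)$ is $1$, $2$, $3$, $4$ or $6$. We fix the sign of $\lambda$ by requiring
\[
\lambda=2\pi/q+2\pi\kappa\ \text{ with }\kappa\in\ZZ,\qquad \lambda>0\ \text{ if } q\le2.
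\]
Thus $\zeta=\be(1/q)$. For $q>1$, let $q_0$ be the least prime dividing $q$.

From now on, $L$ is \emph{normalised}, which means that $\Lambda$ has covolume one. Then the characters of $\Lambda$ are the functions $\be(\omega(u,\cdot))$, and they correspond bijectively to $u\in\CC/\Lambda$. Moreover, $(0,1,0)$ is a commutator in $L$. Hence there are a number $r\in\NN_{>0}$ and generators
\begin{equation}\label{gen}
\alpha=(\eta_1,z_\alpha,0),\qquad \beta=(\eta_2,z_\beta,0),\qquad \gamma=(0,1/r,0),\qquad \delta=(\xi_\delta,z_\delta,\lambda)
\end{equation}
of $L$ such that $\omega(\eta_1,\eta_2)=1$ and $\gamma$ generates the centre of $L\cap H$. We write $\binom xy$ for $x\eta_1+y\eta_2$. The generators are \emph{adapted} if $q\le2$ or if multiplication by $\zeta$ has the matrix
\[
\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\1&0\end{pmatrix}\qquad\text{for } q=3,4,6,\text{ respectively.}
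\]

The \emph{type} of $L$ is its isomorphism class as an abstract group. For $q=1$ it is some $L^1_{r_0}$, and for $q>1$ it is $L^q_r$ or $L^{q,+}_r$, see~\cite{F}. We need this only to name the cases of the theorem. Each of these groups is the semi-direct product of the discrete Heisenberg group
$\langle A,B,C\mid [A,B]=C^r,\ C\text{ central}\rangle$
with an infinite cyclic group $\langle D\rangle$, which acts as follows. The groups $L^{q,+}_r$ are considered only for $q_0\mid r$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c}
&L^1_r&L^2_r&L^{2,+}_r&L^3_r&L^{3,+}_r&L^4_r&L^{4,+}_r&L^6_r\\\hline
DAD^{-1}&A&A^{-1}&A^{-1}C&BC^r&BC^{r-1}&B&BC&AB\\
DBD^{-1}&B&B^{-1}&B^{-1}C^{-1}&(AB)^{-1}&(AB)^{-1}C&A^{-1}&A^{-1}&A^{-1}
\end{array}
\]

Take adapted generators and apply $F_p$ with $p=\binom{-z_\beta}{z_\alpha}$. By~\eqref{conj}, they become
\begin{equation}\label{gen0}
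\alpha=(\eta_1,0,0),\qquad\beta=(\eta_2,0,0),\qquad\gamma,\qquad\delta=\big(\tfrac1r\tbinom vw,z_1,\lambda\big)
\end{equation}
for certain $v,w,z_1\in\RR$. The following is~\cite[Definitions~4.8 and~4.10]{FK}, where $v$, $w$ and $z_1$ are written out according to~\eqref{conj}.

\begin{Definition}\label{Dshift}
For $q=1$ and type $L^1_{r_0}$, put $s_0:=r/r_0$ and $\bs_L:=z_1-\frac12vw$.

For $q>1$, put $s_0:=q_0$ if the type is $L^{q,+}_r$ with $q\mid r$ or $L^4_r$ with $r\equiv2\bmod4$, and $s_0:=1$ otherwise. Let $(v_0,w_0)$ be $(1,\frac12)$ if $q=3$ and $r$ is odd, $(\frac12,0)$ if $q=6$ and $r$ is odd, and $(0,0)$ otherwise. Set
\begin{gather*}
\tilde r:=\rem_{q_0}(r),\qquad \tbinom{v_1}{w_1}:=\tilde r\tbinom{v-v_0}{w-w_0},\qquad \xi_0:=\tfrac1r\tbinom vw-\tbinom{v_1}{w_1},\\
\bs_L:=z_1-z_0-\tfrac12v_1w_1-\tfrac{\tilde r}{2r}(vw_0-wv_0),
\end{gather*}
where $z_0$ is determined by $(\xi_0,z_0,\lambda)^q=(0,0,q\lambda)$.

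The lattice is \emph{unshifted} if $s_0r\,\bs_L\in\ZZ$.
\end{Definition}

We use this condition for just one set of adapted generators, so we need not know that it is independent of the choice.

\subsection{Consequences of the definitions}\label{S32}

\begin{Lemma}\label{Lq1}
Let $q=1$. Then $(\xi,z,t)\mapsto\xi$ is a homomorphism from $L$ onto a lattice $\Lambda'$ of covolume $1/s$, where $s\mid r$. If $L$ is unshifted and of type $L^1_{r_0}$, then $s=r/r_0$, and the kernel $L_Z$ of this homomorphism is generated by $\gamma$ and $(0,0,s\lambda)$.
\end{Lemma}

\begin{proof}
Elements of $L$ over $\eta,\eta'\in\Lambda'$ have commutator $(0,\omega(\eta,\eta'),0)\in\langle\gamma\rangle$. So $\Lambda'=\Lambda+\ZZ\xi_\delta$ lies in $\frac1r\Lambda$, and the order $s$ of the cyclic group $\Lambda'/\Lambda$ divides $r$. Since $[L,L]=\langle\gamma^{r/s}\rangle$ and $L/\langle\gamma\rangle$ is torsion-free, the torsion subgroup of $L/[L,L]$ has order $r/s$. For $L^1_{r_0}$ this order is $r_0$, so $s=r/r_0=s_0$.

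As $L_Z$ is central in $\Osc_1$, we may assume~\eqref{gen0}. Then $l:=v/r_0$ and $k:=w/r_0$ are integers, and $L_Z$ is generated by $\gamma$ and $(\alpha^l\beta^k)^{-1}\delta^s=(0,sz_1-\frac12lk,s\lambda)$. Finally,
\[
r\big(sz_1-\tfrac12lk\big)=s_0r\,\bs_L+\tfrac12lk\,r(rr_0-1)
\]
is an integer, because $r_0\mid r$ makes $r(rr_0-1)$ even.
\end{proof}

For a lattice $\Omega\subset\CC$ of covolume $|\Omega|$, let $\eps\colon\Omega\to\{\pm1\}$ be $1$ on $2\Omega$ and $-1$ elsewhere. In coordinates $(l,k)$ with respect to a basis, $\eps=(-1)^{l+k+lk}$. Therefore
\begin{equation}\label{eps}
\eps(\eta+\eta')=\eps(\eta)\eps(\eta')(-1)^{\omega(\eta,\eta')/|\Omega|}.
\end{equation}
Taking $\Omega=\Lambda$, we see that
\[
\chi_L(\eta):=\eps(\eta)^r\,\be(rz)\qquad\text{for }(\eta,z,0)\in L
\]
is a well-defined character of $\Lambda$. By~\eqref{conj},
\begin{equation}\label{chip}
\chi_{F_p(L)}=\chi_L\cdot\be(\omega(rp,\cdot)).
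\end{equation}

Let $q>1$. We call $L$ \emph{centred} if it contains an element $(0,h,\lambda)$. This can always be achieved by conjugation: if $(\xi,z,\lambda)\in L$ and $p=\xi/(\zeta-1)$, then $F_p(L)$ is centred. Conjugation by $(0,h,\lambda)$ sends $(\eta,z,0)$ to $(\zeta\eta,z,0)$. So for centred $L$ we have $\chi_L(\zeta\eta)=\chi_L(\eta)$, that is, $\chi_L$ is trivial on $(1-\zeta)\Lambda$. Note that
\begin{equation}\label{q0}
q_0\Lambda\subset(1-\zeta)\Lambda,\qquad\text{and}\qquad(1-\zeta)\Lambda=\Lambda\ \text{ if } q=6,
\end{equation}
since $1-\zeta=2$ for $q=2$ and $(1-\zeta)(1-\zeta^{-1})=3,2,1$ for $q=3,4,6$.

\begin{Lemma}\label{Lchi}
Let $q>1$. Every unshifted lattice is conjugate to a lattice $L$ that contains an element $(0,h,\lambda)$ with $s_0rh\in\ZZ$ and for which $\chi_L$ has order
\[
\begin{cases}
q_0&\text{for type }L^{q,+}_r,\\
2&\text{for types $L^2_r$ and $L^4_r$ with odd $r$},\\
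1&\text{otherwise}.
\end{cases}
\]
\end{Lemma}

\begin{proof}
We start from the generators~\eqref{gen0}, for which the character takes the value $(-1)^r$ at $\eta_1$ and $\eta_2$. If we centre the lattice by means of one of its elements $(\xi,z,\lambda)$, then by~\eqref{chip} the character becomes $\be(\omega(u,\cdot))$ with
\begin{equation}\label{u}
u=\frac r2\binom11-\frac{r\xi}{1-\zeta}.
\end{equation}
Its invariance under $\zeta$ means $(1-\zeta)u\in\Lambda$. For the element $\delta$, this says $\binom vw\equiv\frac r2(1-\zeta)\binom11$ modulo $\Lambda$. The right-hand side is $\binom rr$, $\binom r{r/2}$, $\binom r0$, $\binom{r/2}0$ for $q=2,3,4,6$, hence congruent to $\binom{v_0}{w_0}$. So $v-v_0$ and $w-w_0$ are integers, and the lattice contains
\[
\delta':=(\alpha^{v_1}\beta^{w_1})^{-1}\delta=\big(\xi_0,\ z_1-\tfrac12v_1w_1-\tfrac1{2r}(v_1w-w_1v),\ \lambda\big)=(\xi_0,z_0+\bs_L,\lambda).
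\]
We centre by means of $\delta'$ and call the result $L$. The conjugation fixes the central element $(\xi_0,z_0,\lambda)^q=(0,0,q\lambda)$. It therefore sends $(\xi_0,z_0,\lambda)$ to $(0,0,\lambda)$ and $\delta'$ to $(0,\bs_L,\lambda)$, and we take $h=\bs_L$. By~\eqref{q0}, $\chi_L^{q_0}=1$, and $\chi_L=1$ if $q=6$. It remains to decide for $q\in\{2,3,4\}$ whether $\chi_L=1$.

Suppose $q_0\nmid r$, so that the type is $L^q_r$. Then $r\tilde r\equiv1\bmod q_0$, hence $r\xi_0\in\binom{v_0}{w_0}+q_0\Lambda$. By~\eqref{q0} and~\eqref{u},
\[
u\equiv\tfrac r2\tbinom11-(1-\zeta)^{-1}\tbinom{v_0}{w_0}\mod\Lambda .
\]
For $q\in\{2,4\}$, the last term is zero and $r$ is odd, so $\chi_L\ne1$. For $q=3$, the last term is $\frac12\binom11$ if $r$ is odd and zero if $r$ is even, so $\chi_L=1$.

Suppose $q_0\mid r$, and choose generators $A,B,C,D$ of $L$ as in the definition of its type. The relations force the $t$-coordinates of $A,B,C$ to vanish. So these three elements generate $L\cap H$, and $D$ has $t$-coordinate $\pm\lambda$. Thus, for a sign $\sigma$ and a basis $\eta,\eta'$ of $\Lambda$ with $\omega(\eta,\eta')=\sigma$,
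\[
A=(\eta,\sigma x/r,0),\qquad B=(\eta',\sigma y/r,0),\qquad C=(0,\sigma/r,0).
\]
Since $L$ is centred, the $\xi$-coordinate of $D$ lies in $\Lambda$. By~\eqref{q0}, some $F_p$ with $rp\in\Lambda$ moves it to zero, and by~\eqref{chip} this does not affect $\chi_L$. We may therefore assume that conjugation by $D$ preserves $z$-coordinates. Comparing $z$-coordinates in the relations gives:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ll|l}
\text{type}&\multicolumn{2}{c|}{\text{equations}}&(x,y)\\\hline
L^2_r&x=-x,&y=-y&(0,0)\\
L^{2,+}_r&x=-x+1,&y=-y-1&(\frac12,-\frac12)\\
L^3_r&x=y+r,&y=-x-y-\frac r2&(\frac r2,-\frac r2)\\
L^{3,+}_r&x=y+r-1,&y=-x-y-\frac r2+1&(\frac r2-\frac13,-\frac r2+\frac23)\\
L^4_r&x=y,&y=-x&(0,0)\\
L^{4,+}_r&x=y+1,&y=-x&(\frac12,-\frac12)
\end{array}
\]
Now $\chi_L(\eta)=(-1)^r\be(\sigma x)$ and $\chi_L(\eta')=(-1)^r\be(\sigma y)$, and $r$ is even if $q\ne3$. Hence $\chi_L=1$ exactly for the types $L^q_r$.
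\end{proof}

\section{The right regular representation}\label{S4}

Write $L^2(L\backslash\Osc_1)=\cH_0\oplus\cH_1$, where $\cH_0$ is the space of functions independent of $z$. Its orthogonal complement $\cH_1$ is a sum of representations $\cF_{c,d}$. Complex conjugation of functions shows that $\cF_{c,d}$ and $\cF_{-c,-d}$ have equal multiplicity, so it suffices to consider $c>0$.

\begin{Lemma}\label{Lground}
For $c>0$, the multiplicity of $\cF_{c,d}$ is the dimension of the space of entire functions $f$ with
\begin{equation}\label{aut}
f(\re^{\ri t}\xi+\eta)=\be(cz+dt)\exp\big(\pi c\,\bar\eta\,(\re^{\ri t}\xi+\eta/2)\big)f(\xi)\qquad\text{for all }(\eta,z,t)\in L.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the smooth vectors $\ph$ that satisfy
\[
Z\ph=2\pi\ri c\,\ph,\qquad T\ph=2\pi\ri d\,\ph,\qquad(X-\ri Y)\ph=0.
\]
In $\cF_{c,d}$ they form the line $\CC\psi_0$, and in any other irreducible representation they are zero. The projections onto irreducible summands preserve smoothness and these equations. So the multiplicity is the dimension of the space of solutions in $C^\infty(L\backslash\Osc_1)$.

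As left-invariant vector fields, $Z=\partial_z$, $T=\partial_t$ and $X-\ri Y=\re^{\ri t}(2\partial_\xi-\frac\ri2\bar\xi\partial_z)$. Hence the solutions on $\Osc_1$ are
\[
\ph(\xi,z,t)=\be(cz+dt)\,\re^{-\pi c|\xi|^2/2}\,\overline{f(\xi)},\qquad f\text{ entire}.
\]
Inserting the group law, we see that $\ph$ is left $L$-invariant if and only if~\eqref{aut} holds.
\end{proof}

\section{Spectra of quotients by normalised lattices}\label{S5}

In this section, $L$ need not be unshifted, and its type plays no role.

\subsection{The subrepresentation $\cH_0$}

\begin{Proposition}\label{PH0}
Let $\eta$ run through representatives of the $\langle\zeta\rangle$-orbits in $\Lambda\setminus\{0\}$. Put $b(\eta):=\omega(\xi_\delta,\eta)$ if $q=1$ and $b(\eta):=0$ if $q>1$. Then, with $\kappa':=|1+q\kappa|$,
\[
\cH_0\cong\bigoplus_{n\in\ZZ}\cC_{n/\lambda}\ \oplus\ \bigoplus_\eta\bigoplus_{j=0}^{\kappa'-1}\cS_{|\eta|}^{(j-b(\eta))/\kappa'}.
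\]
\end{Proposition}

\begin{proof}
A function $\ph\in\cH_0$ is $\Lambda$-periodic in $\xi$, so $\ph=\sum_{\eta\in\Lambda}\ph_\eta(t)\,\be(\omega(\xi,\eta))$. Its squared norm is proportional to $\sum_\eta\int_0^{|\lambda|}|\ph_\eta|^2$. Invariance under $\delta$ means
\begin{equation}\label{four}
\ph_\eta(t)=\be(\omega(\xi_\delta,\zeta\eta))\,\ph_{\zeta\eta}(t+\lambda),
\end{equation}
and right translation by $(\xi',z',t')$ replaces $\ph_\eta(t)$ by $\be(\omega(\re^{\ri t}\xi',\eta))\,\ph_\eta(t+t')$. Thus $\cH_0$ is an orthogonal sum of subrepresentations, one for each $\langle\zeta\rangle$-orbit in $\Lambda$. The orbit $\{0\}$ gives the $\lambda$-periodic functions of $t$, that is, $\bigoplus_n\cC_{n/\lambda}$.

The orbit of $\eta\ne0$ has $q$ elements. By~\eqref{four}, its coefficients are determined by $\ph_\eta$, which is subject only to the $q$-fold iterate of~\eqref{four}. As $\zeta+\dots+\zeta^q=0$ for $q>1$, this iterate reads $\ph_\eta(t)=\be(b(\eta))\ph_\eta(t+q\lambda)$. Write $\eta=\ri|\eta|\re^{\ri t_0}$. The functions $\re^{\ri\tau(t-t_0)}$ with $\tau\in(\ZZ-b(\eta))/\kappa'$ have equal norms and form an orthogonal basis of the solutions. On them, $T$ acts as $\partial_t$, and $X\pm\ri Y$ as multiplication by $2\pi\ri|\eta|\re^{\mp\ri(t-t_0)}$. So each of the $\kappa'$ classes of $\tau$ modulo $\ZZ$ gives one copy of $\cS^\tau_{|\eta|}$.
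\end{proof}

\subsection{Theta functions}

For a lattice $\Omega\subset\CC$ and $\eta\in\Omega$, put
\[
J_\eta(\xi):=\eps(\eta)\exp\big(\pi\bar\eta\,(\xi+\eta/2)/|\Omega|\big).
\]
Given $N\in\NN_{>0}$ and a unitary character $\chi$ of $\Omega$, let $\Theta_N(\Omega,\chi)$ be the space of entire functions with $f(\xi+\eta)=\chi(\eta)J_\eta(\xi)^Nf(\xi)$ for all $\eta\in\Omega$.

\begin{Lemma}\label{Ltheta}
The set of orders of vanishing at $0$ of the non-zero elements of $\Theta_N(\Omega,\chi)$ is
\[
V(N,\chi):=\{0,\dots,N-2\}\cup\begin{cases}\{N\}&\text{if }\chi=1,\\ \{N-1\}&\text{if }\chi\ne1.\end{cases}
\]
Any choice of one element $f_k$ of each order $k$ is a basis. In particular, $\dim\Theta_N(\Omega,\chi)=N$.
\end{Lemma}

\begin{proof}
Multiplying $\xi$ and $\Omega$ by the same complex number, we may assume $\Omega=\ZZ+\ZZ\mu$ with $\Im\mu=|\Omega|$. Jacobi's odd theta function $\theta$ is entire, has simple zeros at the points of $\Omega$ and no others, and satisfies $\theta(\xi+1)=-\theta(\xi)$ and $\theta(\xi+\mu)=-\be(-\xi-\mu/2)\theta(\xi)$, see~\cite[Chapter~XXI]{WW}. So $\vartheta(\xi):=\exp\big(\pi\xi^2/(2|\Omega|)\big)\theta(\xi)$ satisfies $\vartheta(\xi+\eta)=J_\eta(\xi)\vartheta(\xi)$ for $\eta=1$ and $\eta=\mu$, and then for all $\eta\in\Omega$ by~\eqref{eps}.

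Division by $\vartheta^N$ identifies $\Theta_N(\Omega,\chi)$ with the space of meromorphic functions $g$ that satisfy $g(\xi+\eta)=\chi(\eta)g(\xi)$ and have poles only in $\Omega$, of order at most $N$. If $g$ has no pole at $0$, then it is entire and bounded, hence constant. Non-zero constants occur exactly if $\chi=1$.

If $\chi=1$, the functions $\wp,\wp',\wp'',\dots$ provide the pole orders $2,\dots,N$, and the residue theorem excludes a simple pole. If $\chi\ne1$, write $\chi=\be(\omega(u,\cdot)/|\Omega|)$ with $u\notin\Omega$. Hermite's function
\[
g(\xi)=\re^{\pi\bar u\xi/|\Omega|}\,\vartheta(\xi-u)/\vartheta(\xi)
\]
has multiplier $\chi$ and a simple pole at $0$, so $g,g',g'',\dots$ provide the pole orders $1,\dots,N$. This proves the first claim. The second follows by successively subtracting leading terms.
\end{proof}

\subsection{The subrepresentation $\cH_1$}

\subsubsection{$\ord(\lambda)=1$}

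\begin{Proposition}\label{P1}
Let $q=1$ and $c>0$, and let $s$ and $L_Z$ be as in Lemma~\ref{Lq1}. The multiplicity of $\cF_{c,d}$ is $c/s$ if $\be(cz+dt)=1$ for all $(0,z,t)\in L_Z$, and zero otherwise.
\end{Proposition}

\begin{proof}
If the condition fails, then~\eqref{aut} forces $f=0$. If it holds, then $r\mid c$ because $\gamma\in L_Z$, so $N:=c/s=c\,|\Lambda'|$ is an integer. By~\eqref{eps} for $\Omega=\Lambda'$, the formula $\chi(\eta):=\eps(\eta)^N\be(cz+dt)$ for $(\eta,z,t)\in L$ defines a character of $\Lambda'$. Now~\eqref{aut} says that $f\in\Theta_N(\Lambda',\chi)$, and Lemma~\ref{Ltheta} applies.
\end{proof}

\subsubsection{$\ord(\lambda)>1$}

\begin{Proposition}\label{P2}
Let $q>1$, $c>0$ and $(0,h,\lambda)\in L$. Then $\cF_{c,d}$ occurs only if $c=rm$ with $m\in\NN_{>0}$, and in this case its multiplicity is
\[
\#\big\{k\in V(rm,\chi_L^m)\ \big|\ k/q\equiv ch+d\lambda\bmod\ZZ\big\}.
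\]
\end{Proposition}

\begin{proof}
The lattice is generated by $L\cap H$ and $(0,h,\lambda)$. For $f\ne0$, condition~\eqref{aut} for $\gamma$ gives $c=rm$. The condition for $L\cap H$ then says that $f$ lies in $\Theta:=\Theta_{rm}(\Lambda,\chi_L^m)$. The condition for $(0,h,\lambda)$ says
\[
Rf=\be(ch+d\lambda)f,\qquad\text{where }(Rf)(\xi):=f(\zeta\xi).
\]
The operator $R$ preserves $\Theta$, since $\chi_L$ and $\eps$ are $\zeta$-invariant. It is diagonalisable, since $R^q=1$. It is triangular in the basis $(f_k)$ of Lemma~\ref{Ltheta}, since $Rf_k-\zeta^kf_k$ vanishes at $0$ to order greater than $k$. So its eigenvalues, with multiplicity, are $\zeta^k=\be(k/q)$ for $k\in V(rm,\chi_L^m)$.
\end{proof}

\section{Summary}\label{S6}

Choose generators of $L$ as in~\eqref{gen}, adapted or not. Put $a(l,k):=|l\eta_1+k\eta_2|$, and let $\cO_q$ be the set of $\langle\zeta\rangle$-orbits in $\Lambda\setminus\{0\}\cong\ZZ^2\setminus\{0\}$. If $q=1$, write $\xi_\delta=\frac1r(\iota_1\eta_1+\iota_2\eta_2)$. For $m\ne0$, $n\in\ZZ$ and $\nu\in\{0,2\}$, we abbreviate
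\[
M_\nu(m,n):=\Big\lfloor\frac{r|m|-\rem_q(\sgn(\lambda m)\,n)-\nu}q\Big\rfloor+1 .
\]

\begin{Theorem}[Fischer and Kath]\label{theo}
For a normalised unshifted lattice $L\subset\Osc_1$, the summands of $L^2(L\backslash\Osc_1)=\cH_0\oplus\cH_1$ decompose as follows.
\begin{enumerate}
\item We have
\begin{align*}
\cH_0&\cong\bigoplus_{n\in\ZZ}\cC_{n/\lambda}\oplus\bigoplus_{(l,k)\in\cO_q}\ \bigoplus_{K=0}^{|1+q\kappa|-1}\cS_{a(l,k)}^{K/|1+q\kappa|}&&\text{if }q>1,\\
\cH_0&\cong\bigoplus_{n\in\ZZ}\cC_{n/\lambda}\oplus\bigoplus_{(l,k)\in\ZZ^2\setminus\{0\}}\ \bigoplus_{j=0}^{\kappa}\cS_{a(l,k)}^{K_j(l,k)/(1+\kappa)}&&\text{if }q=1,
\end{align*}
where $K_j(l,k)=j-\frac1r(\iota_1k-\iota_2l)$.
\item If $q>1$, then
\[
\cH_1\cong\bigoplus_{m\in\ZZ\setminus\{0\}}\bigoplus_{n\in\ZZ}\bm(m,n)\cdot\cF_{rm,\,\frac n{q|\lambda|}}.
\]
\begin{enumerate}
\item For type $L^q_r$, put $m^*:=\sgn(\lambda)rm$ if $3\mid q$ and $m^*:=0$ otherwise. Then
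\[
\bm(m,n)=\begin{cases}M_0(m,n)&\text{if }n\equiv m^*\bmod q_0,\\ M_2(m,n)&\text{otherwise}.\end{cases}
\]
\item For type $L^{q,+}_r$, where $q_0\mid r$,
\[
\bm(m,n)=\begin{cases}
r|m|/q&\text{if $q_0\nmid m$ and $q\mid r$},\\
M_0(m,n)&\text{if $(q_0\mid m$ or $q\nmid r)$ and $q_0\mid m+n$},\\
M_2(m,n)&\text{if $(q_0\mid m$ or $q\nmid r)$ and $q_0\nmid m+n$}.
\end{cases}
\]
\end{enumerate}
If $q=1$ and the type is $L^1_{r_0}$, then
\[
\cH_1\cong\bigoplus_{m\in\ZZ\setminus\{0\}}\bigoplus_{n\in\ZZ}r_0|m|\cdot\cF_{rm,\,\frac{r_0n}{r\lambda}}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Rsign}
In~\cite[Theorem~9.1]{FK}, the index $n/(q|\lambda|)$ is printed as $n/(q\lambda)$. This matters only for $\lambda<0$, and the computation in~\cite[Section~8]{FK} itself uses the denominator $2\pi|1+q\kappa|=q|\lambda|$. The absolute value is needed: for $q=6$, $r=1$ and $\lambda<0$ we have $\bm(1,1)=0$, whereas $\cF_{1,1/(6\lambda)}$ occurs once by Proposition~\ref{P2}, since $V(1,1)=\{1\}$.
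\end{Remark}

\begin{Remark}
Propositions~\ref{PH0}, \ref{P1} and~\ref{P2} determine the spectrum for every lattice. Indeed, a dilation $(\xi,z,t)\mapsto(b\xi,b^2z,t)$ with $b>0$ makes the lattice normalised, and it pulls $\cC_d$, $\cS^\tau_a$, $\cF_{c,d}$ back to $\cC_d$, $\cS^\tau_{ba}$, $\cF_{b^2c,d}$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{theo}]
Part~1 is Proposition~\ref{PH0}, because $\omega(\xi_\delta,l\eta_1+k\eta_2)=\frac1r(\iota_1k-\iota_2l)$ if $q=1$. The formulas in Part~2 are invariant under $(m,n)\mapsto(-m,-n)$, as are the multiplicities, so we may assume $m>0$. The case $q=1$ then follows from Proposition~\ref{P1} and Lemma~\ref{Lq1}.

Let $q>1$, and conjugate $L$ as in Lemma~\ref{Lchi}. Put $N:=rm$ and $V:=V(N,\chi_L^m)$, and let $P(j)$ be the number of $k\in V$ with $k\equiv j\bmod q$. The number $qrmh$ is a multiple of the integer $qm/s_0$. So, by Proposition~\ref{P2}, $\cF_{rm,d}$ can occur only for $d=n/(q|\lambda|)$ with $n\in\ZZ$, and its multiplicity is $P(\sgn(\lambda)n+qrmh)$.

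We claim that $qm/s_0$ is a period of $P$. This is clear if $s_0\mid m$. Otherwise $s_0=q_0\nmid m$, and Definition~\ref{Dshift} leaves two cases.
\begin{itemize}
\item The type is $L^{q,+}_r$ and $q\mid r$. Then $V=\{0,\dots,N-1\}$, so $P$ is the constant $N/q$. This also proves the first line of~(b).
\item The type is $L^4_r$ and $N\equiv2\bmod4$. Then $V$ consists of $\{0,\dots,N-3\}$, which is equidistributed modulo $4$, and of $N-2$ and $N$. So $P$ has period $2$, which divides $qm/s_0=2m$.
\end{itemize}
Consequently,
\[
\bm(m,n)=P(j),\qquad j:=\sgn(\lambda)n .
\]

Now $M_\nu(m,n)$ is the number of $k\in\{0,\dots,N-\nu\}$ with $k\equiv j\bmod q$. The set $V$ consists of $\{0,\dots,N-2\}$ and one element $k^*\in\{N-1,N\}$. As $N-1$ and $N$ are incongruent modulo $q_0$,
\[
P(j)=\begin{cases}M_0(m,n)&\text{if }j\equiv k^*\bmod q_0,\\ M_2(m,n)&\text{otherwise}.\end{cases}
\]
Finally, $k^*=N$ if and only if $\chi_L^m=1$, and Lemma~\ref{Lchi} tells us when this happens. For type $L^q_r$ with $3\mid q$, we get $k^*=rm$. For types $L^2_r$ and $L^4_r$, we get $k^*=N$ exactly for even $N$, so $k^*$ is always even. This proves~(a). For type $L^{q,+}_r$ and $q_0\mid m$, both $k^*=N$ and $m$ are divisible by $q_0$. For type $L^{q,+}_r$ with $q_0\nmid m$ and $q\nmid r$, we have $q=4$, and both $k^*=N-1$ and $m$ are odd. In either case, $j\equiv k^*\bmod q_0$ is equivalent to $q_0\mid m+n$. This proves~(b).
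\end{proof}

\end{document}
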